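# Non-uniqueness of particle paths in rough log-normal Darcy flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of a tracer particle in a three-dimensional Darcy flow. The log permeability is drawn from a Gaussian prior, or from a posterior obtained by conditioning such a prior on data. The pressure and the velocity are well defined and stable for priors of any Hölder regularity $\nu>0$.

We prove that the particle paths are not well defined when $\nu<1/4$. Almost surely, infinitely many paths issue from almost every source-free point at which the fluid moves. This applies to Matérn priors and to $\mathcal N(0,(-\Delta)^{-s})$ with $3/2<s<7/4$. For these priors, exact knowledge of the permeability does not remove the uncertainty in the position of a contaminant.

The main difficulty is that the velocity depends nonlinearly and non-locally on the Gaussian field. We show that, after conditioning and a small change of law, it becomes exactly independent across small cells. We deduce that limits of the upwind transport scheme gain regularity, uniformly over bounded inflow data. This is incompatible with uniqueness of paths.

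## 1. Introduction

A central purpose of uncertainty quantification for groundwater flow is to predict where a contaminant will go and when it will arrive. The standard approach places a Gaussian measure on the log permeability, conditions it on measurements, and pushes the result forward to the quantity of interest. Dashti and Stuart [10] showed that the conditioning is well posed for the priors $\mathcal N(0,(-\Delta)^{-s})$ whenever $s>d/2$, and that posterior moments of the pressure are stable under Karhunen–Loève truncation. Travel times have remained outside this theory. They are routinely computed, but for rough priors the velocity is only Hölder continuous [14], so the classical uniqueness theorem for particle paths does not apply. Our purpose is to show that, for a range of these priors, uniqueness almost surely fails.

Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain, $f\in H^{-1}(D)$ and $\phi\in H^1(D)$. The pressure and velocity are determined from the log permeability $u$ by
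$$-\nabla\cdot(e^u\nabla p)=f\ \text{ in }D,\qquad p=\phi\ \text{ on }\partial D,\qquad v=-e^u\nabla p. \tag{1.1}$$
Let $O\subset D$ be an open set on which $f$ vanishes. A particle released at $x\in O$ obeys
$$\dot X=v(X),\qquad X(0)=x. \tag{1.2}$$
Our main result, Theorem 4.1, concerns Gaussian fields $u$ of Matérn regularity $\nu<1/4$. *Almost surely, under the prior and under every posterior, (1.2) has infinitely many solutions on arbitrarily short time intervals, for almost every $x\in O$ with $v(x)\neq0$.* Dimension three is needed: in the plane a stream function gives uniqueness away from stagnation points.

Splitting of trajectories was identified for white-in-time Gaussian velocities in [6], and constructed in [17]. The accompanying anomalous regularization is studied in [13]. Armstrong and Vicol [2] built a deterministic multiscale field with anomalous diffusion. The closest work to ours is that of Colombo, Hess-Childs and Rowan [8]. They find a uniqueness threshold for a class of random Hölder fields, and construct particular random fields with non-uniqueness below it. See also [4] for random autonomous fields and [20] for Ornstein–Uhlenbeck flows. In these works the velocity is prescribed directly. Here it solves an elliptic equation and is parallel to a gradient. It is neither Gaussian nor of finite range.

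The gradient structure matters. Transverse dispersion in Darcy flow vanishes at first order in $u$ [12]. Whether it survives at higher order has been debated [3, 16, 18], and the inclusions of [16] are a precursor of the perturbations we use. At second order, a fluctuation of size $L^\nu$ and diameter $L$ shifts streamlines sideways by $L^{1+2\nu}$. Heuristically this gives a diffusivity $L^{1+4\nu}$, so particles cross the distance $L$ in time $L^{1-4\nu}$. These times are summable over dyadic scales exactly when $\nu<1/4$.

To make this rigorous we need independence. Approximate independence of the velocity is not enough, since no modulus of continuity for the flow is available. We therefore cancel the far field of each local perturbation *exactly*, by a Cameron–Martin shift which barely changes the law. The cancellation is possible because the medium is rough at all smaller scales.

In Section 2 we prove this decoupling theorem. In Section 3 we use it to estimate the transport of a scalar. In Section 4 we deduce non-uniqueness, and Section 5 contains concluding remarks. The elliptic construction behind the cancellation is given in Appendix A.

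## 2. Decoupling the velocity under a Gaussian prior

In this section we split off a family of local Gaussian perturbations from the prior, and arrange that each affects the velocity only in its own cell.

### 2.1. Assumptions and notation

**Assumption 2.1.** *For some $\nu\in(0,1/4)$, the Gaussian measure $\mu_0$ on $C(\overline D)$, with Cameron–Martin space $\mathcal H$, satisfies:*

*(i) $\mu_0(C^\alpha(\overline D))=1$ for all $\alpha<\nu$;*

*(ii) $C_c^\infty(D)\subset\mathcal H$, and $\|h\|_{\mathcal H}\le C\|h\|_{H^{3/2+\nu}(\mathbb R^3)}$ for $h\in C_c^\infty(D)$.*

This holds for Matérn fields of smoothness $\nu$. It also holds for the restriction to $D$ of $\mathcal N(0,(-\Delta)^{-s})$, $s=3/2+\nu$, on a torus properly containing $\overline D$.

We use a standard consequence of the comparison of Gaussian covariances [7, Section 3.3]. If $\|\sum t_j\chi_j\|_{\mathcal H}\le|t|_{\ell^2}$ for all $t$, then a draw from $\mu_0$ can be written as
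$$u=u^0+\sum_j\xi_j\chi_j, \tag{2.1}$$
where the $\xi_j$ are independent standard normals, independent of $u^0$.

Until Section 4 we change the sign of $p$, so that $v=e^u\nabla p$. Fix a cube $\Omega$ whose concentric double $2\Omega$ has closure in $O$. Choose coordinates with $\Omega=(0,1)^3$, let $\Omega'$ be the concentric cube of half the side, and put $e_0=(1,1,1)/\sqrt3$.

Take $\epsilon>0$ small, depending only on $\nu$, and fix $\alpha\in(\nu-\epsilon/24,\nu)$. For a small length $L$ set
$$M=L^{-\epsilon},\quad b=\log(1/L),\quad \ell=M^{7/6}L,\quad r'=M^{5/3}L,\quad \delta=(r')^\alpha .$$
Let $r\in[ML,2ML)$ be a power of two and let $R=r/100$. The dyadic cubes of side $r$ tiling $\Omega$ are called *cells*.

Fix $\Lambda\ge1$, and let $\vartheta$ be the small angle of Lemma 2.3 below. For $j=1,2,3$ define
$$\mathcal E_j=\{u:\ \|u\|_{C^\alpha(\overline D)}\le j\Lambda,\ \ |\nabla p|\ge (j\Lambda)^{-1}\text{ and }\angle(\nabla p,e_0)\le j\vartheta\text{ on }2\Omega\}.$$
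Constants in $\lesssim$ and $O(\cdot)$ may depend on all the fixed data, including $\Lambda$, but not on $L$. We always take $L$ sufficiently small.

By the energy and interior Schauder estimates, $\|\nabla p\|_{C^\alpha(2\Omega)}\lesssim1$ on $\mathcal E_3$. The map $u\mapsto\nabla p$ is locally Lipschitz from $L^\infty$ to $L^2$ [10, Proposition 3.1]. By interpolation, a sufficiently small $C^\alpha$ perturbation of an element of $\mathcal E_j$ lies in $\mathcal E_{j+1}$.

We write $\Delta^{-1}$ for the Newtonian potential. The following expansion is used twice.

**Lemma 2.2.** *Suppose $\nabla\cdot(e^u\nabla p)=0$ in $B_4$ and $\|u\|_{C^\alpha}+\|\nabla p-e\|_{C^\alpha}\lesssim\delta\le1$, where $|e|\lesssim1$. Let $W=\Delta^{-1}(\chi u)$, with $\chi$ a cutoff equal to one on $B_3$. Then there is a harmonic function $p_h$ on $B_2$ such that $\theta=\nabla p_h-e$ is $O(\delta)$ in $C^3(B_1)$, and*
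$$\nabla p=e+\theta-\nabla^2W\,e+O(\delta^2)\quad\text{in }C^\alpha(B_1). \tag{2.2}$$

*Proof.* We have $\|W\|_{C^{2,\alpha}}\lesssim\delta$. On $B_3$,
$$\Delta(p+\partial_eW)=-\nabla\cdot G,\qquad G=(e^u-1)\nabla p-(\Delta W)e, \tag{2.3}$$
and $G=O(\delta^2)$ in $C^\alpha$. Take $p_h=p+\partial_eW+\Delta^{-1}\nabla\cdot(\chi'G)$, with a cutoff $\chi'$ supported in $B_3$ and equal to one on $B_2$. ∎

### 2.2. Local perturbations of the permeability

For a unit vector $e$ let $\pi$ be the orthogonal projection onto $e^\perp$. For $w\in C_c^\infty(B_1)$ and $y\in e^\perp$ define
$$A^e_w(y)=-\pi\int_{\mathbb R}\Big[\nabla\Delta^{-1}\nabla\cdot\big(\tfrac12(\Delta w)^2e-\Delta w\,\nabla^2w\,e\big)+\nabla^2w\,\nabla^2w\,e\Big](y+te)\,dt. \tag{2.4}$$
This will be the second-order shift of streamlines caused by the perturbation $\Delta w$. The last term is analogous to the pseudomomentum of [1].

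**Lemma 2.3.** *The field $A^e_w$ is smooth and divergence free on $e^\perp$. There are profiles $w^1,w^2$ and constants $\sigma,\vartheta,c>0$ such that $|A^e_{w^1}(y)\wedge A^e_{w^2}(y')|\ge c$ whenever $\angle(e,e_0)\le3\vartheta$ and $|y|,|y'|\le2\sigma$.*

*Proof.* Integration along $e$, followed by $\pi$, turns $\nabla\Delta^{-1}\nabla\cdot$ into its two-dimensional counterpart. Hence $A^e_w=\nabla\Delta^{-1}\nabla\cdot P_1-P_2$ on $e^\perp$, where
$$P_1=\pi\int\Delta w\,\nabla^2w\,e\,dt,\qquad P_2=\pi\int\nabla^2w\,\nabla^2w\,e\,dt .$$
The divergence vanishes because
$$\nabla\cdot(\nabla^2w\,\nabla^2w\,e-\Delta w\,\nabla^2w\,e)=\tfrac12\partial_e\big(|\nabla^2w|^2-(\Delta w)^2\big).$$

Take $e=e_0$, a unit vector $e'\perp e$, and $w=\partial_{e+e'}w_0$ with $w_0\ne0$ radial. By Plancherel's theorem, $\int P_2\cdot e'\,dy$ is a positive multiple of
$$\int|\omega|^2(\omega\cdot e)^2(\omega\cdot e')^2|\hat w_0|^2\,d\omega>0.$$
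A compactly supported curl-free planar field has integral zero. Therefore $\operatorname{curl}A^e_w=-\operatorname{curl}P_2\not\equiv0$. After a translation and dilation we obtain $w^1$ with $A^{e_0}_{w^1}(0)\neq0$. Let $w^2$ be its rotation through a right angle about $e_0$, and use continuity in $(e,y)$. ∎

We also take $\vartheta$ so small that all the directions $e$ above have coordinates at least $1/2$.

To each cell $Q$ we assign a type $\tau(Q)\in\{1,2\}$ and a point $x_Q\in Q$ at distance at least $r/10$ from $\partial Q$. Consider a square lattice of spacing $M^{1/4}L$ through $x_Q$ in the plane $x_Q+e_0^\perp$. Its points within $R/2$ of $x_Q$ are the *sites* $x_{Q,1},\dots,x_{Q,N}$. Thus $N\asymp M^{3/2}$.

**Lemma 2.4.** *The assignment can be made so that every segment in $\Omega$ of length $r'$, with direction within $3\vartheta$ of $e_0$, passes within $\sigma L$ of a site of each type.*

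*Proof.* Choose the types and points independently and uniformly. Each coordinate is within $r/8$ of $r\mathbb Z$ on a fraction $1/4+o(1)$ of a given segment. So the segment penetrates to depth $r/8$ in at least $cM^{2/3}$ cells. In each of these, a site of a given type lies within $\sigma L/2$ of the segment with probability at least $cNL^2/r^2\asymp M^{-1/2}$. The probability that this never happens is at most $\exp(-cM^{1/6})$. Take a union bound over a net of $L^{-C}$ segments. ∎

Fix such an assignment. With $c_0>0$ small, put
$$w_{Q,i}=c_0L^{2+\nu}w^{\tau(Q)}\Big(\frac{\cdot-x_{Q,i}}L\Big),\qquad h_Q(\xi_Q)=\sum_i\xi_{Q,i}\Delta w_{Q,i},\qquad h(\xi)=\sum_Qh_Q(\xi_Q).$$
The supports are disjoint, so interpolation between $L^2$ and $H^2$ gives $\|h(\xi)\|_{H^{3/2+\nu}}\lesssim c_0|\xi|$. If all $|\xi_{Q,i}|\le b$, then $\|h(\xi)\|_{C^\alpha}=o(1)$ and $\|\nabla h(\xi)\|_\infty\le1/L$.

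Define
$$B_Q=B(x_Q,4R),\qquad B_Q^\circ=B(x_Q,2R),\qquad \mathcal A_Q=B_Q\setminus\overline{B^\circ_Q},\qquad \mathcal A=\bigcup_Q\mathcal A_Q .$$
Let $(\psi_j)$ be an orthonormal basis of $H^5_0(\mathcal A)$. By (2.1),
$$u=u^0+h(\xi)+z,\qquad z=L\sum_j\zeta_j\psi_j, \tag{2.5}$$
with $u^0,\xi,\zeta$ independent and $\xi,\zeta$ standard Gaussian. The embedding $H_0^{k+2}(\Omega)\subset H_0^k(\Omega)$ is Hilbert–Schmidt, so $\mathbb E\|z\|_{H^3}^2\lesssim L^2$.

### 2.3. The decoupling theorem

**Theorem 2.5.** *There is a probability space carrying a $\sigma$-field $\mathcal F$, an event $G_0\in\mathcal F$, an $\mathcal F$-measurable pair $(u^*,\xi^*)$ and a pair $(u',\xi)$, with the following properties.*

*(i) The law of $u'$ is within $O(L)$ of $\mu_0$ in total variation, and $\mathbb P(\{u'\in\mathcal E_1\}\setminus G_0)\lesssim L$.*

*(ii) On $G_0$, all coordinates of $\xi$ and $\xi^*$ are bounded by $b$, and the vectors $\xi_Q$ are conditionally independent given $\mathcal F$. In each cell, all but $O(b^8)$ of the $\xi_{Q,i}$ have conditional law within $1/4$ of $\mathcal N(0,1)$ in total variation.*

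*(iii) On $G_0$, we have $u^*,u'\in\mathcal E_3$. These fields coincide outside $\bigcup B_Q$, and so do their pressures $p^*,p'$. In $B_Q$ the pair $(u',p')$ is determined by $\mathcal F$ and $\xi_Q$, and*
$$u'=u^*+h_Q(\xi_Q-\xi^*_Q)+k_Q,\qquad k_Q\in H^7_0(\mathcal A_Q),\quad\|k_Q\|_{H^7}\le L^{20}.$$

We need three preliminary results. The first says that very little about $\xi_Q$ can be seen from outside, to polynomial accuracy.

Let $\mathsf N_Q(\xi_Q)$ be the Dirichlet-to-Neumann form on $\partial B_Q^\circ$ for the coefficient $e^{u^0+h_Q(\xi_Q)}$. We measure traces, modulo constants, by the $L^2$ norm of the gradient of their $e^{u^0}$-harmonic extension.

**Lemma 2.6.** *Let $u^0\in\mathcal E_2$ and $K>0$. Then $[-b,b]^N$ can be partitioned, measurably in $u^0$, into at most $\exp(C_Kb^7)$ sets on each of which $\mathsf N_Q$ varies by at most $L^K$ in operator norm.*

*Proof.* We use the low-rank argument of [5]. Let $H,H'$ be $e^{u^0}$-harmonic in $B_Q^\circ$. Let $P$ be $e^{u^0+h_Q}$-harmonic with the same trace as $H$. Then
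$$\langle(\mathsf N_Q(\xi_Q)-\mathsf N_Q(0))H,H'\rangle=\int e^{u^0}(e^{h_Q}-1)\nabla P\cdot\nabla H' .$$
By the energy estimate for $P-H$, this is $O(\|\nabla H\|\,\|\nabla H'\|)$, with both norms taken in $L^2(B(x_Q,R))$.

Tile space by cubes of side $cR/j$. The functions $H$ with equal means on all the cubes inside $B_Q^\circ$ form a subspace of codimension $O(j^3)$. On this subspace, the Caccioppoli and Poincaré inequalities show that $\|\nabla H\|_{L^2(B(x_Q,t))}$ is at least halved when $t\in[R,3R/2]$ decreases by $R/(2j)$. So the form is $O(2^{-j})$ when either argument lies in the subspace.

Take $j=\lceil2Kb\rceil$. Up to an error $o(L^K)$, the forms lie in a bounded set of matrices of order $O(b^3)$. An $L^K/2$-separated family therefore has at most $\exp(C_Kb^7)$ members. Selecting one greedily from a fixed dense sequence of vectors $\xi_Q$ gives the partition. ∎

The second result quantifies roughness. Fix a non-zero $\kappa\in C_c^\infty(B_1)$. For unit vectors $e,e'$ put $\kappa_{e,e'}=(e\cdot e')\Delta\kappa-2\partial_e\partial_{e'}\kappa$, and
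$$T_{e,e'}(y,\lambda)=\lambda^{-3}\int u(x)\,\kappa_{e,e'}\Big(\frac{x-y}\lambda\Big)dx .$$
Let $n_0=\lceil64/\nu\rceil$. We call $u$ *$\gamma$-rough* if, for all dyadic $\lambda\le L^4$, all $x\in\Omega$ and all $e,e'$, some $y$ with $|y-x|\le3n_0\lambda$ satisfies $|T_{e,e'}(y,\lambda)|\ge\gamma\lambda^{5\nu/4}$.

Adding to $u$ a function with Lipschitz constant $O(1/L)$ changes $T$ by $O(\lambda^{3/4})$. It therefore lowers $\gamma$ by $o(1)$ at most.

**Lemma 2.7.** *We have $\mu_0(\|u\|_\infty\le3\Lambda,\ u\text{ is not 3-rough})\lesssim L$.*

*Proof.* The symbol $(e\cdot e')|\omega|^2-2(e\cdot\omega)(e'\cdot\omega)$ is never the zero polynomial. By compactness, $\|\kappa_{e,e'}\|_{L^2}\ge c$.

Put $y_j=x+3j\lambda e_0$ for $1\le j\le n_0$. Apply (2.1) to the disjointly supported functions $c\lambda^\nu\kappa_{e,e'}((\cdot-y_j)/\lambda)$. Conditionally on the remainder, the $T_{e,e'}(y_j,\lambda)$ are independent Gaussians with standard deviation at least $c\lambda^\nu$. They are all smaller than $4\lambda^{5\nu/4}$ with probability $O(\lambda^{n_0\nu/4})=O(\lambda^{16})$.

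A $\lambda^2$-net in $(x,e,e')$ has $O(\lambda^{-14})$ points, and passing to the net changes $T$ by $O(\lambda)$. Sum over the net and over $\lambda$. ∎

The third result is the exact cancellation. It is proved in Appendix A.

**Proposition 2.8.** *There is a constant $K$ with the following property. Let $u^0\in\mathcal E_2$ be 2-rough. Let $\xi^*$ and $\xi_Q$ have coordinates bounded by $b$, and suppose $\|\mathsf N_Q(\xi_Q)-\mathsf N_Q(\xi_Q^*)\|\le L^K$. For $z\in H^3_0(\mathcal A)$ with $\|z\|_{H^3}\le L^{1/2}$, put $u^*=u^0+h(\xi^*)+z$.*

*Then there is $k_Q(z)\in H^7_0(\mathcal A_Q)$, measurable in all the data, such that the pressure for $u^*+h_Q(\xi_Q-\xi_Q^*)+k_Q(z)$ differs from $p^*$ by an element of $H^1_0(B_Q)$. Moreover,*
$$\|k_Q(z)\|_{H^7}\le L^{20},\qquad\|k_Q(z)-k_Q(\tilde z)\|_{H^7}\le L^{20}\|z-\tilde z\|_\infty .$$

*Proof of Theorem 2.5.* Start from (2.5). If $u^0\in\mathcal E_2$, partition $\mathbb R^N$ for each cell into the sets of Lemma 2.6 and the complement of $[-b,b]^N$. Otherwise use the trivial partition. Call these sets *bins*. A bin is *regular* if it lies in $[-b,b]^N$ and has Gaussian measure at least $e^{-b^8}$.

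Given $u^0$ and the bins containing the $\xi_Q$, let $\xi^*$ be an independent copy of $\xi$, also independent of $z$. Let $\mathcal F$ be generated by $u^0$, these bins, $\xi^*$ and $z$. Put $u^*=u^0+h(\xi^*)+z$.

Let $G_1$ be the event that $u^0\in\mathcal E_2$ is 2-rough and all the selected bins are regular. Set $G_0=G_1\cap\{\|z\|_{H^3}\le L^{1/2}/2\}$. With a Lipschitz cutoff $\chi$ equal to one on $[0,1/2]$ and zero on $[1,\infty)$, define
$$u'=u^0+h(\xi)+z+k(z),\qquad k(z)=\mathbf 1_{G_1}\,\chi(L^{-1/2}\|z\|_{H^3})\sum_Qk_Q(z).$$

In Proposition 2.8 the change in flux is divergence free and supported in $\overline{B_Q}$. The modifications in different cells can therefore be superposed. This proves (iii).

Given $\mathcal F$, the $\xi_Q$ are independent Gaussians conditioned on their bins. On $G_0$ each has relative entropy at most $b^8$ with respect to the standard Gaussian. The sum of the relative entropies of its coordinates is no larger. Pinsker's inequality gives (ii).

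For (i), condition on $(u^0,\xi,\xi^*)$. In the coordinates $\zeta$, the map $z\mapsto z+k(z)$ takes the form $\zeta\mapsto\zeta+\mathsf k(\zeta)$. There are at most $L^{-3}$ cells, and $H^7_0(\Omega)\subset H^5_0(\Omega)$ is Hilbert–Schmidt. Hence $|\mathsf k|\le L$ and $\|D\mathsf k\|_{\rm HS}\le L$.

We use the Gaussian change of variables, as in [19]. In finite dimensions, after an integration by parts, the relative entropy of the image measure is
$$\mathbb E\big[\tfrac12|\mathsf k|^2+\operatorname{tr}D\mathsf k-\log\det(I+D\mathsf k)\big]\le\mathbb E\big[\tfrac12|\mathsf k|^2+\|D\mathsf k\|_{\rm HS}^2\big]\le2L^2 .$$
In general, project $\mathsf k$ onto finitely many coordinates, condition on the others, and pass to the limit by lower semicontinuity. Pinsker's inequality gives the total variation bound.

Finally, outside an event of probability $O(L)$, all the following hold:

- $|\xi_{Q,i}|\le b$ for all sites, and $\|z\|_{H^3}\le L^{1/2}/2$;
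- the selected bins are regular if $u^0\in\mathcal E_2$;
- $u$ is 3-rough if $\|u\|_\infty\le3\Lambda$.

When they hold, $u'\in\mathcal E_1$ implies that $u^0\in\mathcal E_2$ and that $u^0$ is 2-rough. So $G_0$ occurs. ∎

## 3. Estimates on the transport

Throughout this section we work on $G_0$, and $\mathbb E$ denotes expectation conditional on $\mathcal F$. We write $\partial^-Q$ and $\partial^+Q$ for the three lower and three upper faces of a cube $Q$. Paths enter through the former and leave through the latter.

### 3.1. Displacement across a cell

**Proposition 3.1.** *Let $x_0\in\Omega'$, let $e$ be the direction of $\nabla p^*(x_0)$, and let $Q$ be a cell within distance $2r'$ of $x_0$. Write $t=\xi_Q-\xi_Q^*$ and $y_i=\pi x_{Q,i}$. There are $\mathcal F$-measurable vector fields $\mathsf D_i^{1},\mathsf D_i^{2}$ on $e^\perp$ with the following properties.*

*(i) Let integral curves of $v^*$ and $v'$ enter $Q$ within distance $r\delta^3$ of $x\in\partial^-Q$, and leave at $x^*$ and $x'$ respectively. Then $\pi x^*=\pi x+O(r\delta)$ and*
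$$\pi x'-\pi x^*=\mathsf D(\pi x)+O(r\delta^{2+\alpha}),\qquad \mathsf D=\sum_i\big(t_i\mathsf D_i^1+t_i^2\mathsf D_i^2\big)=O(r\delta^2).$$

*(ii) $\mathsf D_i^2(y)=c_0^2L^{1+2\nu}A^e_{w^{\tau(Q)}}((y-y_i)/L)$.*

*(iii) On $\{|y-y_i|>2L\}$, both $\mathsf D_i^1$ and $\mathsf D_i^2$ are gradients of harmonic functions and are $O(L^{3+\nu}\delta|y-y_i|^{-2})$.*

No uniqueness is assumed: the estimate holds for every choice of the two curves.

*Proof.* Subtract $u^*(x_0)$ from the log permeabilities and divide the pressures by $|\nabla p^*(x_0)|$. Take $x_Q$ as origin and $10r$ as the unit of length. Extend $(u',p')$ from $Q$ by $(u^*,p^*)$. Both pairs satisfy the hypotheses of Lemma 2.2.

Let $W^*,p_h,\theta$ be given by that lemma for $(u^*,p^*)$. Put $W'=W^*+w$, where $w=\sum t_iw_{Q,i}$ in the new units. Then $\|w\|_{C^{2,\alpha}}\lesssim\delta$ and $u'-\Delta W'=k_Q=O(\delta^3)$.

For either pair define $G$ by (2.3), and let $q=p+\partial_eW-p_h$. The differences $q'-q^*$ and $G'-G^*$ are supported in $\overline{B_Q}$, so
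$$\nabla(q'-q^*)=-\nabla\Delta^{-1}\nabla\cdot(G'-G^*). \tag{3.1}$$
Thus $\nabla q=O(\delta^2)$ in $C^\alpha$, and (2.2) holds for both pairs with the same $\theta$.

Parametrize the curves by $\dot X=\nabla p(X)$, starting at entry. Then $X(s)=x+se+O(\delta)$. The corrected position $Y=X+\nabla W(X)$ satisfies
$$\dot Y=e+\theta(Y)+\beta(X),\qquad\beta=\nabla q+\nabla^2W(\nabla p-e)+\theta-\theta\circ(\mathrm{id}+\nabla W),$$
and $\|\beta\|_{C^\alpha}\lesssim\delta^2$. Gronwall's inequality gives $Y'-Y^*=O(\delta^2)$. Replacing $X$ by $x+se$ in $\beta$ costs $O(\delta^{2+\alpha})$. Since $\beta'-\beta^*$ is supported in $\overline{B_Q}$, at the exit time of $X^*$ we have
$$Y'-Y^*=\int_{\mathbb R}(\beta'-\beta^*)(x+se)\,ds+O(\delta^{2+\alpha}). \tag{3.2}$$

Near $\partial Q$ we have $W'=W^*$, so $X'-X^*=Y'-Y^*+O(\delta^3)$ at this time. The two exit times differ by $O(\delta^2)$, during which $\pi X'$ moves by $O(\delta^3)$. Hence $\pi x'-\pi x^*$ is the projection of the right-hand side of (3.2).

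It remains to expand $\beta'-\beta^*$. By (2.2), up to $O(\delta^3)$ in $C^\alpha$,
$$G=\Delta W(\theta-\nabla^2We)+\tfrac12(\Delta W)^2e,\qquad\nabla^2W(\nabla p-e)=\nabla^2W(\theta-\nabla^2We).$$
Also $\theta\circ(\mathrm{id}+\nabla W')-\theta\circ(\mathrm{id}+\nabla W^*)=(\nabla w\cdot\nabla)\theta+O(\delta^3)$. In the differences between the two pairs these errors are supported in $\overline{B_Q}$. They contribute $O(\delta^3)$ to (3.2), also after applying $\nabla\Delta^{-1}\nabla\cdot$ in (3.1).

The remaining expression is quadratic in $t$. It has no cross terms, because the $w_{Q,i}$ have disjoint supports. The coefficient of $t_i^2$ is the integrand in (2.4), including its sign, for the profile $w_{Q,i}$. This proves (i) and (ii).

In the original units, each coefficient is the sum of a field supported in $B(x_{Q,i},L)$ and a field $\nabla\Delta^{-1}\nabla\cdot G_i$. Here $G_i$ is supported in the same ball and is $O(L^\nu\delta)$. Integration along $e$ gives the planar operator $\nabla\Delta^{-1}\nabla\cdot$, applied to a field of size $O(L^{1+\nu}\delta)$ on a disc of radius $L$. This proves (iii). ∎

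### 3.2. The upwind scheme

To select among possible paths we use a scheme which is local and causal. Let $u\in\mathcal E_3$ and divide $\Omega$ into cubes of side $2^{-n}$. Every face carries a positive flux in the coordinate direction. We write $m$ for this measure on faces.

Let $\rho_0$ be a function on $\partial^-\Omega$ with $|\rho_0|\le1$. Give each inflow face the average of $\rho_0$ over it. Give each cube, and its three upper faces, the $m$-weighted mean of the values on its three lower faces. This defines $\rho=\rho^n$, with $|\rho|\le1$.

We use the Markov chain interpretation of the scheme, as in [11]. Paths $\gamma$ start on $\partial^-\Omega$ with mass $m$, and carry the value $\rho_0(\gamma)$ of their initial face. They leave each cube through an upper face, chosen with probability proportional to its flux. The time spent in a cube is its volume divided by its total outflow. Call the resulting measure on paths $\mathbf P$. Since $\nabla\cdot v=0$:

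- the mass crossing a face is its flux, and the total time spent in a cube is its volume;
- $\rho$ is the conditional mean of $\rho_0(\gamma)$, given that $\gamma$ visits the face or cube;
- the paths meeting a ball of radius $\lambda\ge2^{-n}$ have mass $O(\lambda^2)$.

The drift of the chain is $v+o(1)$ and its martingale part has variance $O(2^{-n})$. By the Arzelà–Ascoli theorem, its distance from the set of integral curves tends to zero in probability. This holds uniformly in the starting point and in $u\in\mathcal E_3$, and also for the reversed chain. Below, $o(1)$ refers to $n\to\infty$ with $L$ fixed.

Now take $u=u'$, and let $n$ be large enough that cells are unions of grid cubes. By Theorem 2.5(iii), $m$ is $\mathcal F$-measurable on cell boundaries. The scheme in $Q$ defines a Markov operator
$$U_Q:L^2(\partial^-Q,m)\to L^2(\partial^+Q,m).$$
It is a contraction and depends only on $\mathcal F$ and $\xi_Q$. Put $\bar U_Q=\mathbb EU_Q$, $\bar\rho=\mathbb E\rho$ and
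$$V_Q^2=\mathbb E\|(U_Q-\bar U_Q)\bar\rho\|^2_{L^2(\partial^+Q,m)}.$$

**Lemma 3.2.** *We have $\sum_QV_Q^2\lesssim1$.*

*Proof.* The values of $\rho$ on $\partial^-Q$ depend only on cells upstream of $Q$, so they are conditionally independent of $U_Q$. Hence $\bar\rho=\bar U_Q\bar\rho$ on $\partial^+Q$, and
$$\|\bar\rho\|^2_{L^2(\partial^-Q,m)}\ge\mathbb E\|U_Q\bar\rho\|^2_{L^2(\partial^+Q,m)}=\|\bar\rho\|^2_{L^2(\partial^+Q,m)}+V_Q^2 .$$
The sum over $Q$ telescopes. ∎

### 3.3. Oscillation of the scalar at scale $\ell$

Fix $\eta\in C_c^\infty(B_1)$ and a coordinate index $j$. For $x\in\Omega'$ put
$$\Phi_x=\ell^{-3}(\partial_j\eta)\Big(\frac{\cdot-x}\ell\Big),\qquad Z_x=\int_\Omega\Phi_x\rho=\int\rho_0(\gamma)\int\Phi_x(\gamma(s))\,ds\,\mathbf P(d\gamma)+o(1).$$
We estimate the mean and the fluctuation of $Z_x$ separately.

**Proposition 3.3.** $\displaystyle\int_{\Omega'}|\mathbb EZ_x|\,dx\lesssim M^{-1/7}+o(1).$

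**Proposition 3.4.** $\displaystyle\int_{\Omega'}\mathbb E|Z_x-\mathbb EZ_x|\,dx\lesssim M^{-1/6}+o(1).$

*Proof of Proposition 3.3.* We omit the terms $o(1)$. Exponents $C$ in $M^C$ are absolute.

*Step 1: reduction to a plane.* Fix $x_0\in\Omega'$, and let $e,\pi$ be as in Proposition 3.1. A path crosses $\Sigma=x_0+e^\perp$ at most once. For functions $\chi$ on $e^\perp$ supported near $\pi x_0$, define
$$\mathfrak m(\chi)=\mathbb E\int\rho_0(\gamma)\,\chi(\pi(\gamma\cap\Sigma))\,\mathbf P(d\gamma).$$
Within distance $O(r')$ of $x_0$ the velocity is $v^*(x_0)+O(\delta)$. There $\pi\gamma$ varies by $O(r'\delta)$, which is much less than $L$. Integrating $\Phi_{x_0}$ along straight lines gives
$$|\mathbb EZ_{x_0}|\lesssim\ell^{-1}|\mathfrak m(a\cdot\nabla\varphi)|+\delta,\qquad\varphi(y)=\ell^{-1}\int\eta\Big(\frac{y+se-x_0}\ell\Big)ds,$$
where $a$ is the projection of the $j$th coordinate vector.

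Use a partition of unity to write $\varphi=\sum\varphi_k$. There are $O((\ell/L)^2)$ terms, each supported in a disc of radius $\sigma L$, with $|\nabla^i\varphi_k|\lesssim L^{-i}$ for $i\le2$. Trivially,
$$|\mathfrak m(a\cdot\nabla\varphi_k)|\lesssim L. \tag{3.3}$$

For each disc, take the segment of length $r'$ and direction $e$ which is centred on $\Sigma$ and projects to the centre of the disc. By Lemma 2.4 it passes within $\sigma L$ of a site of each type. Call the disc *good* if neither of the two sites is exceptional in Theorem 2.5(ii).

The segments meet $O((\ell/r)^2r'/r)=O(M)$ cells, and each exceptional site affects $O(1)$ discs. So there are $O(b^8M)$ discs which are not good. By (3.3) they contribute $O(b^8ML/\ell)=O(b^8M^{-1/6})$ to $|\mathbb EZ_{x_0}|$.

*Step 2: one site.* Consider a good disc and one of its two sites $x_{Q,i}$. There is a function $F$ of $\xi_{Q,i}$ with
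$$\mathbb EF=0,\qquad\mathbb E[F\xi_{Q,i}]=0,\qquad\mathbb E[F\xi_{Q,i}^2]=1,\qquad\mathbb EF^2\lesssim1 .$$
To see this, note that under $\mathcal N(0,1)$ every monic quadratic exceeds an absolute constant in modulus with probability at least $1/2$. Under the conditional law it does so with probability at least $1/4$. So the residual of $\xi_{Q,i}^2$, after regression on $1$ and $\xi_{Q,i}$, has $L^2$ norm bounded below. Take $F$ to be this residual divided by its squared norm.

Put $\mathcal D=c_0^{-2}L^{-1-2\nu}\,\mathbb E[F\mathsf D]$. The rough field $\mathsf D_i^1$ drops out, because $\mathbb E[Ft_i]=0$, and $\mathbb E[Ft_i^2]=1$. The other sites lie on a lattice of spacing $M^{1/4}L$. By Proposition 3.1(iii), their contribution to $\mathcal D$ on $\{|y-y_i|<4L\}$ is a harmonic gradient of size
$$O(b^3M^{-1/2}\delta L^{-\nu})=O(b^3M^{-1/24}).$$
Here we used $\alpha<1/4$ and $\nu-\alpha<\epsilon/24$. Thus on our disc $\mathcal D$ is divergence free, satisfies $|\nabla^k\mathcal D|\lesssim L^{-k}$ for $k\le2$, and is uniformly close to $A^e_{w^{\tau(Q)}}((\cdot-y_i)/L)$.

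Let $\psi$ be supported in the disc, with $|\nabla^k\psi|\lesssim L^{-k}$ for $k\le2$. Put
$$I=\int_{\partial^+Q}(\psi\circ\pi)\,U_Q\bar\rho\,dm .$$
Since $\mathbb EF=0$, the Cauchy–Schwarz inequality gives $|\mathbb E[FI]|\lesssim LV_Q$.

On the other hand, $I$ is the integral over $x\in\partial^-Q$, against $\bar\rho\,dm$, of the mean of $\psi(\pi x')$. Here $x'$ is the exit point of the chain started at $x$. For each $x$ fix one reference exit point $x^*$. Proposition 3.1(i) gives
$$\psi(\pi x')=\psi(\pi x^*)+\nabla\psi(\pi x)\cdot\mathsf D(\pi x)+O(L^{-1}r\delta^{2+\alpha}+L^{-2}r^2\delta^3).$$
The first term does not depend on $\xi_Q$, so it disappears from $\mathbb E[FI]$. Only a set of $x$ of mass $O(L^2)$ contributes to the others. Therefore
$$\mathbb E[FI]=c_0^2L^{1+2\nu}\int_{\partial^-Q}(\mathcal D\cdot\nabla\psi)(\pi x)\,\bar\rho\,dm+O(Lr\delta^{2+\alpha}+r^2\delta^3).$$

Following the paths between $\partial^-Q$ and $\Sigma$ shows that the last integral is $\mathfrak m(\mathcal D\cdot\nabla\psi)+O(r'\delta)$. For small $\epsilon$ we have $2\alpha+\alpha^2-2\nu\ge\alpha^2/2$, and we conclude that
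$$|\mathfrak m(\mathcal D\cdot\nabla\psi)|\lesssim L^{-2\nu}V_Q+M^CL^{1+\alpha^2/2}. \tag{3.4}$$

*Step 3: two directions.* Let $\mathcal D_1,\mathcal D_2$ come from the two sites of a good disc. By Lemma 2.3 we can write $a=c_1\mathcal D_1+c_2\mathcal D_2$ on the disc, with $|\nabla^kc_\tau|\lesssim L^{-k}$ for $k\le2$. Both fields are divergence free, so
$$a\cdot\nabla\varphi_k=\mathcal D_1\cdot\nabla(c_1\varphi_k)+\mathcal D_2\cdot\nabla(c_2\varphi_k).$$
Apply (3.4) to each term and sum over the discs. Writing $V(x_0)$ for the largest $V_Q$ among the cells within $2r'$ of $x_0$, we obtain
$$|\mathbb EZ_{x_0}|\lesssim b^8M^{-1/6}+M^C\big(L^{\alpha^2/2}+L^{-1-2\nu}V(x_0)\big).$$
By Lemma 3.2, $\int_{\Omega'}V^2\lesssim(r')^3$. Hence
$$\int_{\Omega'}|\mathbb EZ_x|\,dx\lesssim b^8M^{-1/6}+M^C\big(L^{\alpha^2/2}+L^{1/2-2\nu}\big).$$
Because $\nu<1/4$, we can fix $\epsilon=\epsilon(\nu)$ so that the last term is $O(M^{-1})$. ∎

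*Proof of Proposition 3.4.* Let $\gamma_k$ be the centre of the face through which $\gamma$ crosses the plane $\{x_1=kr\}$. Define
$$Z'_x=\int\rho_0(\gamma)\,S_x(\gamma)\,\mathbf P(d\gamma),\qquad S_x(\gamma)=\frac r{v_1^*(x)}\sum_k\Phi_x(\gamma_k).$$
Since $S_x$ is a Riemann sum for the time integral of $\Phi_x$, we have $|Z_x-Z'_x|\lesssim r/\ell+\delta+o(1)$. The variable $Z'_x$ is a linear function of the values of $\rho$ on cell boundaries, with $\mathcal F$-measurable coefficients.

Order the cells by the sum of the coordinates of their centres, breaking ties arbitrarily. Reveal the $\xi_Q$ from the last cell to the first. When $Q$ is reached, every cell downstream of it has been revealed, and no cell upstream of it has. The corresponding martingale increment of $Z_x'$ is therefore
$$\int_{\partial^+Q}g_x\,(U_Q-\bar U_Q)\bar\rho\,dm .$$
Here $g_x$, on a given face, is the mean of $S_x$ over the part of the path starting from that face. It depends only on $\mathcal F$ and the cells already revealed.

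On every face, $|g_x|\lesssim\ell^{-2}$ and $\int_{\Omega'}|g_x|\,dx\lesssim1$. Hence $\int_{\Omega'}g_x^2\,dx\lesssim\ell^{-2}$. Also $m(\partial^+Q)\lesssim r^2$. Orthogonality of the increments, the Cauchy–Schwarz inequality and Lemma 3.2 give
$$\int_{\Omega'}\mathbb E|Z'_x-\mathbb EZ'_x|^2\,dx\lesssim\frac{r^2}{\ell^2}\sum_QV_Q^2\lesssim M^{-1/3}.\qquad∎$$

## 4. Particle paths under the prior and posterior measures

We now prove the main result. The posterior measures of [10] are absolutely continuous with respect to the prior, so they are all covered.

**Theorem 4.1.** *Let Assumption 2.1 hold, and let $\mu$ be any probability measure absolutely continuous with respect to $\mu_0$. For $\mu$-almost every $u$ the following holds for Lebesgue-almost every $x\in O$ with $v(x)\ne0$. For every sufficiently small $T>0$, problem (1.2) has infinitely many solutions on $[0,T]$, and infinitely many on $[-T,0]$.*

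It rests on a regularization estimate which is of independent interest. Let $\eta$ be a smooth probability density supported in $B_1$, and write $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$.

**Theorem 4.2.** *Let Assumption 2.1 hold, and let $|\rho_0|\le1$. Let $\rho$ be any weak-$*$ limit point of the upwind solutions $\rho^n$ in $L^\infty(\mathcal E_1\times\Omega,\mu_0\otimes dx)$. Then*
$$\int_{\mathcal E_1}\|\rho-\eta_\ell*\rho\|_{L^1(\Omega')}\,d\mu_0\le C\ell^{c}$$
*for all sufficiently small $\ell$. Here $c>0$ depends only on $\nu$. Neither $C$ nor the range of $\ell$ depends on $\rho_0$.*

*Proof of Theorem 4.2.* Given $\ell$, define $L$ by $\ell=M^{7/6}L$. The functional $u\mapsto\mathbf 1_{\mathcal E_1}(u)\int_{\Omega'}|Z_x|\,dx$ is bounded. Theorem 2.5(i) and Propositions 3.3 and 3.4 give
$$\limsup_{n\to\infty}\int_{\mathcal E_1}\int_{\Omega'}|Z_x|\,dx\,d\mu_0\lesssim M^{-1/7}+L\lesssim\ell^{\epsilon/7}.$$
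By lower semicontinuity, the same bound holds with $\rho$ in place of $\rho^n$. Now
$$\ell\,\partial_\ell\eta_\ell=-\sum_j\ell^{-3}\big(\partial_j(x_j\eta)\big)(\cdot/\ell)$$
is a sum of kernels of the form considered in Section 3.3. Integrate the bound against $d\ell/\ell$. ∎

*Proof of Theorem 4.1.* It suffices to treat $\mu=\mu_0$. Changing the signs of $f$ and $\phi$ reverses time, so it suffices to treat one time direction.

Fix $\Omega$ and $\Lambda$. Let $S$ be the set of $(u,x)\in\mathcal E_1\times\Omega'$ for which all backward integral curves from $x$ leave $\Omega$ at the same point. This set is Borel, since the diameter of the set of exit points is upper semicontinuous. We claim that it is null.

Take the inflow data $\rho_{0,k}(x)=\exp(2\pi ik(x_1+x_2+x_3))$, $k\ge1$. They are orthogonal in $L^2(\partial^-\Omega)$. Along a diagonal subsequence, the upwind solutions $\rho^n_k$ converge weak-$*$ to limits $\rho_k$.

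For fixed $u$ and $x\in\Omega'$, the number $\eta_\ell*\rho^n_k(x)$ is the integral of $\rho_{0,k}$ against a function on $\partial^-\Omega$. This function is independent of $k$, and is bounded by a constant $C_\ell$ independent of $n$, $u$ and $x$. Bessel's inequality and lower semicontinuity give
$$\sum_k\|\eta_\ell*\rho_k\|^2_{L^2(\mathcal E_1\times\Omega')}<\infty .$$
Apply Theorem 4.2 to real and imaginary parts, and let $k\to\infty$ and then $\ell\to0$. This gives
$$\|\rho_k\|_{L^1(\mathcal E_1\times\Omega')}\to0. \tag{4.1}$$

For $(u,x)\in S$, the reversed chain from $x$ exits, in the limit, at the unique exit point. So $\rho_k^n(x)$ converges to the value of $\rho_{0,k}$ there, and $|\rho_k|=1$ almost everywhere on $S$. By (4.1), $S$ is null.

Let $\Omega$ range over a countable family of cubes, with dense centres and orientations and arbitrarily small sides, and let $\Lambda$ range over the positive integers. Suppose $u\in C^\alpha(\overline D)$ and $v(x)\neq0$. Then there are arbitrarily small cubes in the family with $x\in\Omega'$ and $u\in\mathcal E_1$ for some $\Lambda$. For a small enough cube, all backward curves from $x$ leave it within any prescribed time.

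Outside a null set of $(u,x)$, uniqueness therefore fails on every time interval. By Kneser's theorem [15, Chapter II], the set of positions attainable at a fixed small time is connected. It is infinite whenever it is not a single point. Fubini's theorem completes the proof. ∎

The proof also shows that the scheme selects no flow map. By (4.1), along no subsequence do its backward exit points converge in probability to a function of $(u,x)$ on a subset of $\mathcal E_1\times\Omega'$ of positive measure.

**Corollary 4.3.** *Let $(u,x)$ be as in Theorem 4.1. For almost every unit vector $\mathbf n$ with $\mathbf n\cdot v(x)>0$, there are open intervals of $c>0$, arbitrarily close to zero, for which the travel time from $x$ to the plane $\{x':\mathbf n\cdot(x'-x)=c\}$ depends on the choice of solution of (1.2).*

*Proof.* There are times $T_j\downarrow0$ and solutions with $X_j(T_j)\ne\tilde X_j(T_j)$. Almost every $\mathbf n$ separates all these pairs of points. For short times, $\mathbf n\cdot X$ is strictly increasing along every solution. Take $c$ strictly between $\mathbf n\cdot(X_j(T_j)-x)$ and $\mathbf n\cdot(\tilde X_j(T_j)-x)$. ∎

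## 5. Conclusion

We have shown that particle paths in three-dimensional log-normal Darcy flow are almost surely non-unique when the prior has regularity $\nu<1/4$. For the priors of [10] this is the range $3/2<s<7/4$. In that range the inverse problem is well posed and the pressure is stably approximated. Nevertheless, the position of a tracer is not determined by the permeability, and no amount of data changes this. A probabilistic prediction of transport requires a selection rule in addition to the posterior.

The scaling argument in Section 1 suggests that $1/4$ is the exact threshold. We have not proved uniqueness above it, and our results say nothing about the exponential covariance, for which $\nu=1/2$. It would also be of interest to treat vanishing molecular diffusion in place of the upwind scheme, and to decide whether the limiting law of the particle is independent of the regularization.

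## Appendix A

We prove Proposition 2.8. We first confine the change in pressure to $B_Q$, at the price of a small residual. We then remove the residual by changing the permeability in the shell $\mathcal A_Q$. The use of weights which vanish at the edge of the shell follows gluing constructions such as [9].

**Notation.** Write $a=e^{u^*}$. Let $a^Q$ and $p^Q$ be the coefficient and pressure for $u^*+h_Q(\xi_Q-\xi_Q^*)$. Both log permeabilities are 1-rough and lie in $\mathcal E_3$, and $a^Q=a$ on $\mathcal A_Q$.

Let $\mathcal A^\circ=\{5R/2\le|x-x_Q|\le7R/2\}$. Let $\chi$ be a radial cutoff, equal to one inside this middle shell and zero outside it, with $|\nabla\chi|\lesssim1/R$. Put
$$\omega=p^Q-p^*,\qquad\tilde p=p^*+\chi\omega .$$
Lipschitz constants refer to dependence on $z$ in the supremum norm. Both $a\in L^\infty$ and $\nabla\tilde p\in L^2(\mathcal A_Q)$ have Lipschitz constant $O(1)$, by the energy estimate and the next lemma.

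**Lemma A.1.** *There is $F_0\in L^2$, supported in $\mathcal A^\circ$, with*
$$\nabla\cdot(a^Q\nabla\tilde p)=\nabla\cdot(a\nabla p^*)+\nabla\cdot F_0.$$
*Both $F_0$ and $\nabla(\tilde p-p^*)$ have norm and Lipschitz constant $O(L^{K-1})$ in $L^2(\mathcal A_Q)$.*

*Proof.* For $H\in H^1_0(D)$,
$$\int_{D\setminus B_Q^\circ}a\nabla\omega\cdot\nabla H+\langle\mathsf N_Q(\xi_Q)\omega,H\rangle=-\langle(\mathsf N_Q(\xi_Q)-\mathsf N_Q(\xi^*_Q))p^*,H\rangle .$$
The left-hand side is uniformly coercive, and $\mathsf N_Q$ does not depend on $z$. So $\omega$ has norm and Lipschitz constant $O(L^K)$ in $H^1(D\setminus \overline{B_Q^\circ})$.

Testing the two equations with $\chi H$ gives
$$\int(a^Q\nabla\tilde p-a\nabla p^*)\cdot\nabla H=\int_{\mathcal A^\circ}a\,(\omega\nabla H-H\nabla\omega)\cdot\nabla\chi .$$
This functional of $H$ vanishes on constants. By the Poincaré inequality and the Riesz theorem, it equals $\int_{\mathcal A^\circ}F_0\cdot\nabla H$ with the stated bounds. ∎

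Let $d(x)$ be the distance to $\partial\mathcal A_Q$. Cover $\mathcal A_Q$ by Whitney balls $B$, with radius $\lambda$ equal to one tenth of the value of $d$ at the centre, whose doubles have bounded overlap. Let $\Pi$ be the orthogonal projection of $L^2(2B)^3$ onto gradients of $H^1(2B)$ functions. Define
$$\mathsf A_B(k,q)=\Pi\big(a(\nabla q+k\nabla\tilde p)\big),\qquad(k,q)\in H^7_0(2B)\times H^1_0(2B),$$
where $H^1_0(2B)$ carries the Dirichlet norm.

The next lemma is where roughness is used. It fails for a constant coefficient, since a non-constant harmonic function can then be constant along the flow.

**Lemma A.2.** *If $K$ is large enough, then for all $H\in H^1(2B)$,*
$$\|\nabla H\|_{L^2(B)}\lesssim\lambda^\nu\|\nabla H\|_{L^2(2B)}+\lambda^{-100}\|\mathsf A_B^*\nabla H\| .$$

*Proof.* The norm of $\mathsf A_B^*\nabla H$ is comparable to
$$\|\nabla\cdot(a\nabla H)\|_{H^{-1}(2B)}+\|a\nabla\tilde p\cdot\nabla H\|_{H^{-7}(2B)}.$$
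If $2B$ meets $\mathcal A^\circ$, then $\lambda\gtrsim r$. Replacing $\tilde p$ by $p^*$ then changes $\mathsf A_B$ by $O(L^{K-1})$, which is negligible. Otherwise $\tilde p$ equals $p^*$ or $p^Q$ on $2B$. So we may assume that $\tilde p$ is an $a$-harmonic function, with $\nabla\tilde p$ bounded in $C^\alpha$ and bounded away from zero.

Subtracting an element of $H^1_0(2B)$, whose norm is controlled by the first term above, we may also assume that $H$ is $a$-harmonic. Normalize so that $\|\nabla H\|_{L^2(2B)}=\lambda^{3/2}$. On $\frac32B$, Schauder estimates give $|\nabla H|\lesssim1$ and $[\nabla H]_\alpha\lesssim\lambda^{-\alpha}$.

Fix $x\in B$ and a dyadic $\lambda'\in(\lambda^8/2,\lambda^8]$. Note that $\lambda'\le r^8\le L^4$. Put $e=\nabla\tilde p(x)$ and $e'=\nabla H(x)$. Apply Lemma 2.2 to $\tilde p$ and to $H$ on a ball of radius $C\lambda'$ about $x$, with log permeability $u^*-u^*(x)$ and small parameter $\lambda^{7\alpha}$. On $B(x,(3n_0+1)\lambda')$ we obtain
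$$\frac a{a(x)}\nabla\tilde p\cdot\nabla H=\text{(a harmonic function)}+(e\cdot e')\Delta W-2\partial_e\partial_{e'}W+O(\lambda^{14\alpha}),$$
where $\Delta W=u^*-u^*(x)$.

Test this against $(\lambda')^{-3}(\Delta\kappa)((\cdot-y)/\lambda')$, whose $H^7$ norm is $O((\lambda')^{-9})$. The harmonic term vanishes. The next two terms give $|e||e'|\,T_{e/|e|,e'/|e'|}(y,\lambda')$ when $e'\ne0$. Choosing $y$ by 1-roughness, we find
$$\lambda^{10\nu}|\nabla H(x)|\lesssim\lambda^{-72}\|a\nabla\tilde p\cdot\nabla H\|_{H^{-7}(2B)}+\lambda^{14\alpha}.$$
Since $14\alpha-10\nu\ge\nu$, integration over $x\in B$ proves the lemma. ∎

*Proof of Proposition 2.8.*

*Step 1: a local approximate inverse.* Let $\varsigma=\lambda^{100+\nu}$. For $F\in L^2(B)^3$, extended by zero, define
$$Z=(\mathsf A_B\mathsf A_B^*+\varsigma^2)^{-1}\Pi F,\qquad\mathsf K_BF=\mathsf A_B^*Z,\qquad\mathsf E_BF=\varsigma^2Z .$$
Then $\mathsf A_B\mathsf K_BF+\mathsf E_BF=\Pi F$. By Lemma A.2,
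$$\|\mathsf A_B^*Z\|^2+\varsigma^2\|Z\|^2=\langle F,Z\rangle\lesssim\lambda^{-100}\|F\|\big(\varsigma\|Z\|+\|\mathsf A_B^*Z\|\big).$$
Hence $\|\mathsf K_B\|\lesssim\lambda^{-100}$ and $\|\mathsf E_B\|\lesssim\lambda^\nu$. By the resolvent identity, both operators have Lipschitz constant $O(\lambda^{-C_0})$, where $C_0\ge100$ is an absolute constant.

*Step 2: summation.* Split $F\in L^2(\mathcal A_Q)^3$ into disjointly supported pieces, one in each Whitney ball, using a fixed partition. Summing the local operators defines $\mathsf KF=(k,q)$ and $\mathsf EF$. In the sense of distributions on $D$,
$$\nabla\cdot\big(a(\nabla q+k\nabla\tilde p)\big)=\nabla\cdot(F-\mathsf EF). \tag{A.1}$$

Introduce the norms
$$\|F\|_m=\|d^{-m}F\|_{L^2},\qquad[\![k,q]\!]_m=\|d^{-m}k\|_{L^\infty}+\|d^{-m}\nabla q\|_{L^2}+\|k\|_{H^7}.$$
We have $d\asymp\lambda$ on $2B$, and $\lambda\le r$. For $m\in\{3C_0,4C_0\}$, Step 1 and bounded overlap therefore give
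$$\|\mathsf EF\|_m\le\tfrac14\|F\|_m,\qquad[\![\mathsf KF]\!]_{m-C_0}\lesssim\|F\|_m, \tag{A.2}$$
$$\|(\mathsf E_z-\mathsf E_{\tilde z})F\|_{3C_0}+[\![(\mathsf K_z-\mathsf K_{\tilde z})F]\!]_{3C_0}\lesssim\|z-\tilde z\|_\infty\|F\|_{4C_0}. \tag{A.3}$$
For $F$ with $\|F\|_{4C_0}<\infty$, the sums defining $k$ and $q$ converge in $H^7_0(\mathcal A_Q)$ and $H^1_0(\mathcal A_Q)$.

*Step 3: the nonlinear equation.* Put
$$\mathcal N(k,q)=a\big((e^k-1-k)\nabla\tilde p+(e^k-1)\nabla q\big).$$
By Lemma A.1 and (A.1), the function $\tilde p+q$ is the pressure for the coefficient $a^Qe^k$, provided that $(k,q)=\mathsf KF$ and
$$F=\mathsf EF-F_0-\mathcal N(\mathsf KF). \tag{A.4}$$

The map $\mathcal N$ is at least quadratic, so $\|\mathcal N(k,q)\|_{6C_0}\lesssim[\![k,q]\!]_{3C_0}^2$ for small arguments, with the corresponding bound for differences. Also $\|F_0\|_{4C_0}\lesssim\varepsilon_0:=L^{K-1-4C_0}$. By (A.2), the right-hand side of (A.4) is a contraction on a ball of radius $O(\varepsilon_0)$ for $\|\cdot\|_{4C_0}$. Let $F_z$ be its fixed point. As a limit of iterates, it is measurable in all the data.

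We compare two fixed points in the weaker norm $\|\cdot\|_{3C_0}$. By (A.2) and (A.3),
$$[\![\mathsf K_zF_z-\mathsf K_{\tilde z}F_{\tilde z}]\!]_{2C_0}\lesssim\|F_z-F_{\tilde z}\|_{3C_0}+\varepsilon_0\|z-\tilde z\|_\infty .$$
In the difference of the nonlinear terms, this is multiplied by a factor which is $O(\varepsilon_0)$ in $[\![\cdot]\!]_{3C_0}$. Their dependence on $z$ through $a$ and $\nabla\tilde p$ contributes $O(\varepsilon_0^2\|z-\tilde z\|_\infty)$. Thus (A.4) yields
$$\|F_z-F_{\tilde z}\|_{3C_0}\le\tfrac12\|F_z-F_{\tilde z}\|_{3C_0}+C\varepsilon_0\|z-\tilde z\|_\infty .$$

Let $k_Q(z)$ be the first component of $\mathsf K_zF_z$. Its norm and Lipschitz constant in $H^7$ are $O(\varepsilon_0)$, and $\tilde p+q-p^*\in H^1_0(B_Q)$. Taking $K=4C_0+30$ completes the proof. ∎
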